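# Odd Circumference, Chromatic Number and a Polynomial Mycielski Construction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kostochka, Sudakov and Verstraëte conjectured that every triangle free graph of chromatic number $k$ has a cycle of length at least $n_k-o(n_k)$, where $n_k$ is the least order of such a graph. We show that it has an odd cycle of length at least $n_{k-O(\log^{12}k)}$. Equivalently, a triangle free graph with no odd cycle longer than $\ell$ can be colored with $f(\ell)+O(\log^{12}\ell)$ colors, where $f(\ell)$ is the largest chromatic number of a triangle free graph on $\ell$ vertices. This is best possible apart from the additive term. It proves the conjecture, with an odd cycle, outside a set of values of $k$ having only $O(\log^{14}N)$ members below $N$. The proof replaces the part of the graph outside a longest odd cycle by a small gadget. The gadget is a version of Mycielski's construction that raises the chromatic number by $t$ at a cost linear, rather than exponential, in $t$.

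## 1 Introduction

We write $\chi(G)$ for the chromatic number of a graph $G$, and $\ell(G)$ for its odd circumference, the greatest length of an odd cycle. Let $f(n)$ be the largest chromatic number of a triangle free graph on at most $n$ vertices. Let $n_k$ be the least order of a triangle free graph with $\chi\ge k$. How many colors can a triangle free graph with $\ell(G)\le\ell$ need? Graphs on $\ell$ vertices show that the answer is at least $f(\ell)$.

Erdős and Hajnal [4] proved that $\chi\le\ell+1$ for all graphs. For triangle free graphs, Diwan, Kenkre and Vishwanathan [3] obtained $\chi\le 15\ell/\log\log\ell$ by online coloring. This was a step towards Erdős' conjecture that chromatic number $k$ forces an odd cycle of length $k^{2-o(1)}$.

Kostochka, Sudakov and Verstraëte [8] proved Erdős' conjecture. They found a cycle of length at least $(\frac14-o(1))k^2\ln k$, and cycles of $(\frac1{64}-o(1))k^2\ln k$ consecutive lengths. More generally, they showed that any sufficiently regular lower bound on $n_k$ is, up to a factor $1-o(1)$, a lower bound on the circumference. By results of Hefty, Horn, King and Pfender [5] and of Davies and Illingworth [2],
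$$(1-o(1))\sqrt{n/\ln n}\le f(n)\le(2+o(1))\sqrt{n/\ln n}. \tag{1}$$
The upper bound thus improves the constant $\frac14$ to $\frac12$. The sequence $n_k$ itself is not known to be regular, and the following was left open.

**Conjecture 1 (Kostochka, Sudakov and Verstraëte [8])** *Every triangle free graph of chromatic number $k$ has a cycle of length at least $n_k-o(n_k)$.*

Besides (1), we use three facts.

- **(F1)** A graph with $\chi\ge k\ge3$ has an odd cycle of length at least $k-1$ [4].
- **(F2)** For large $k$, a triangle free graph with $\chi\ge k$ has a cycle of length at least $\frac15k^2\ln k$ [8].
- **(F3)** For large $N$, some triangle free graph on $N$ vertices has independence number at most $9\sqrt{N\ln N}$ (Kim [7]).

Graphs are finite and colorings are proper. We write $|G|$ for the order of $G$ and $[q]$ for $\{1,\dots,q\}$, and $\log$ has base 2. The letter $L$ always denotes a sufficiently large integer. All implied constants are absolute.

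## 2 Our Results

Our main result (Theorem 8) is that every triangle free graph with odd circumference at most $\ell$ satisfies
$$\chi\le f(\ell)+O(\log^{12}\ell).$$
So bounding the odd circumference and bounding the number of vertices have the same effect on $\chi$, up to a polylogarithmic number of colors. No regularity of $f$ is assumed. For comparison, the theorem in [8] concerns the circumference, and even if $n_k$ is regular it leaves an error of $o(\sqrt{\ell/\log\ell})$ colors.

We deduce that Conjecture 1 holds, with an odd cycle, for all but $O(\log^{14}N)$ values $k\le N$. For almost all $k$ we get an odd cycle of length at least $n_k-k\log^{14}k$. Here $n_k$ has order $k^2\log k$.

There are two ingredients. The first is a gadget that keeps $t$ colors off a set of $m$ vertices. It creates no triangle and adds about $mt$ vertices, up to logarithmic factors. If these $m$ vertices are the neighbors of a $t$-colorable subgraph, then the gadget can stand in for that subgraph, however large it is.

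The second ingredient pays for the gadget. Suppose that subgraphs of chromatic number about $t$ are well attached to a longest odd cycle at $m$ vertices. We show that the vertex set of the cycle then contains independent sets of size about $mt$. Removing polylogarithmically many of them makes room for the gadget within $\ell$ vertices.

## 3 Shadows and Reserved Colors

Mycielski's construction [9] gives each vertex a *shadow* with the same neighbors, and joins an *apex* to all the shadows. A vertex that has the color of the apex can then take the color of its shadow. Freeing $t$ colors by iteration costs $2^t-1$ shadows per vertex. We use far fewer shadows and many apexes.

Put $J=48L^3$ and $R=256J$. We first build the graph of apexes.

**Theorem 1** *Let $t\le\tau$ be powers of two, let $\tau\le q\le2^{L-1}$, and put $\Omega=\mathbb Z/R\tau\mathbb Z$ and $N=4qJR\tau/L$. There is a triangle free graph $H_t$ on $N$ vertices, with labels $z_1(h),\dots,z_J(h)\in\Omega$ at each vertex $h$, such that:*

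*(i) if $hh'$ is an edge, then $z_j(h)\not\equiv z_j(h')\pmod{Rt}$ for every $j$;*

*(ii) every independent set has fewer than $N/(32t)$ vertices;*

*(iii) if $F_1,\dots,F_J\subseteq\Omega$ and $\sum_j|F_j|\ge3L|\Omega|$, then fewer than $N/(2q)$ vertices $h$ have $z_j(h)\notin F_j$ for all $j$.*

**Proof:** Take an $N$ vertex graph $H$ from (F3), with independence number $\alpha$. Choose all labels independently and uniformly, and delete the edges that violate (i). The numbers $a=N/(2q)$ and $b=N/(32t)$ are integers. Since $L^5t^2\le N\le2^{3L}$, we have $b/\alpha\ge L^2/500$, and hence $(256t)^\alpha\le2^{b/2}$.

Fix a set $S$ of $b$ vertices and a maximal independent set $I$ of $H[S]$. For each vertex of $S\setminus I$, fix an edge joining it to $I$. Given the labels on $I$, these edges are deleted independently, each with probability at most $J/(Rt)=1/(256t)$. So (ii) fails with probability at most
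$$\binom Nb(256t)^{\alpha-b}\le(e/8)^b(256t)^\alpha\le2^{-b/2}.$$

Now fix sets as in (iii). A given vertex avoids all of them with probability at most $e^{-3L}$. So at least $a$ vertices do so with probability at most
$$\binom Na e^{-3La}\le(2eq\,e^{-3L})^a\le2^{-La}.$$
There are at most $2^{JR\tau}=2^{La/2}$ choices of the sets. Hence (ii) and (iii) hold together with positive probability. ∎

In the next theorem, we call $d(x)$ the *demand* of $x$.

**Theorem 2** *Let $A$ be a triangle free graph with $|A|\le2^{L-1}$, let $1\le q\le2^{L-1}$, and let $d:V(A)\to\{0,1,\dots,\lfloor q/4\rfloor\}$. There is a triangle free graph $A^*$ with*
$$|A^*|\le|A|+O\Big(L^6\sum_xd(x)\Big)$$
*such that, if $A^*$ is $q$-colorable, then $A$ has a coloring $\varphi:V(A)\to[q]$ with $\varphi(x)>d(x)$ for every $x$.*

**Proof:** Round each positive demand up to a power of two. This at most doubles the sum, and all demands are now at most $q/2$. Let $\tau$ be the least member of $\{0,1,2,4,\dots\}$ such that at most $q/2$ vertices have demand greater than $\tau$.

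It suffices to achieve $\varphi(x)>\min(d(x),\tau)$. Indeed, the vertices with demand greater than $\tau$ then use at most $q/2$ colors, all greater than $\tau$. By permuting $\{\tau+1,\dots,q\}$ we can make these colors greater than $q/2$. If $\tau=0$, we take $A^*=A$. Otherwise we lower all larger demands to $\tau$, and the minimality of $\tau$ gives $q\tau\le2\sum_xd(x)$. Call $1,2,4,\dots,\tau$ the *scales*. There are at most $L$ of them.

*The construction.* Let $\Omega$ and $N$ be as in Theorem 1. Add a shadow $(x,j,I)$ for each vertex $x$ with $d(x)>0$, each $j\in[J]$, and each residue class $I\subseteq\Omega$ modulo $Rd(x)$. Whenever $x$ and $y$ are adjacent in $A$, join every shadow of $x$ to $y$. Also join $(x,j,I)$ to $(y,j,I')$ if $I\cap I'=\emptyset$.

For each scale $t$, add a disjoint copy of $H_t$. Join its vertex $h$, an apex, to every shadow $(x,j,I)$ with $d(x)\ge t$ and $z_j(h)\in I$. This defines $A^*$. The number of new vertices is at most
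$$JR\sum_xd(x)+LN\le9JR\sum_xd(x).$$

The vertices other than apexes induce a graph with a homomorphism to $A$, so they span no triangle. Two shadows adjacent to the same apex have different indices $j$ or intersecting classes, so they are not adjacent. By (i), no shadow is adjacent to both ends of an edge of $H_t$. Since each $H_t$ is triangle free, so is $A^*$.

*Finding scarce colors.* Let $\psi$ be a $q$-coloring of $A^*$. For a scale $t$ and a color $c$, let $F(t,c,j)$ be the union of the classes $I$ over all shadows $(x,j,I)$ of color $c$ with $d(x)\ge t$. Put $p(t,c,j)=|F(t,c,j)|/|\Omega|$. Call $c$ *scarce at scale $t$* if $\sum_jp(t,c,j)<3L$.

An apex $h\in H_t$ of color $c$ has $z_j(h)\notin F(t,c,j)$ for every $j$. By (iii), the colors that are not scarce at scale $t$ cover at most half of $H_t$. By (ii), there is therefore a set $S_t$ of $16t$ colors that are scarce at scale $t$. Averaging over $j$, we find an index $j$, fixed from now on, such that
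$$\sum_t\frac1{|S_t|}\sum_{c\in S_t}p(t,c,j)\le\frac{3L^2}{J}=\frac1{16L}.$$
Hence, for each $t$, at least $8t$ colors $c$ satisfy
$$p(t,c,j)\le\frac1{8L}. \tag{2}$$
Go through the scales in increasing order. At scale $t$, take $4t$ such colors that have not been taken before. This is possible because fewer than $4t$ colors have been taken so far. Split them into $t$ *groups* of four colors, and say that these groups have scale $t$.

*Two random choices.* First, select one color from each group, uniformly and independently. Let $B(x)$ be the set of colors selected from groups of scale at most $d(x)$. Then $|B(x)|\ge d(x)$.

Second, independently of this selection, give each group $L$ points of $\Omega$. The points are drawn one at a time, treating the groups in increasing order of scale. A point given to a group of scale $t$ *reserves* its residue class modulo $Rt$. Each point is drawn uniformly from the part of $\Omega$ not yet reserved. The reserved classes are pairwise disjoint, since every earlier class is a union of classes modulo $Rt$. They cover at most a fraction $L^2/R\le1/2$ of $\Omega$.

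Suppose that $\psi(x)$ lies in a group of scale at most $d(x)$, and let $\omega_1,\dots,\omega_L$ be the points of this group. Let $c_i$ be the color of the shadow $(x,j,I)$ with $\omega_i\in I$. We claim that
$$\Pr[c_1,\dots,c_L\in B(x)]\le2^{-L}. \tag{3}$$
Condition on all points drawn before $\omega_i$, and on the event $c_1,\dots,c_{i-1}\in B(x)$. Each of these colors satisfies (2) at a scale at most $d(x)$. So $c_i$ repeats one of them with probability at most $L\cdot2/(8L)=1/4$. Any other color belongs to $B(x)$ with conditional probability at most $1/4$, independently of $\omega_i$. Thus $c_i\in B(x)$ with conditional probability at most $1/2$, which proves (3).

*Recoloring.* Since $|A|\le2^{L-1}$, we can fix the choices so that the event in (3) occurs for no $x$. If $\psi(x)\notin B(x)$, put $\varphi(x)=\psi(x)$. Otherwise let $\varphi(x)$ be one of its colors $c_i\notin B(x)$.

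Consider an edge $xy$. If only $x$ was recolored, its new color is that of a shadow adjacent to $y$. If both were recolored, then $\psi(x)$ and $\psi(y)$ are distinct selected colors, so they lie in different groups. The classes of the two shadows used are then contained in different reserved classes, so these shadows are adjacent. Hence $\varphi$ is proper.

Finally, rename the colors so that the selected ones come first, in increasing order of scale. Each $B(x)$ becomes an initial segment of $[q]$, and so $\varphi(x)>d(x)$. ∎

## 4 Rerouting a Longest Odd Cycle

As in [8], we lengthen a cycle by sending it through subgraphs of large chromatic number that lie outside it. We need to use many such subgraphs at once, and to visit each of them several times. The visits to one subgraph are arranged using the following result.

**Theorem 3 (Thomas and Wollan [13])** *If $a_1,b_1,\dots,a_j,b_j$ are distinct vertices of a $10j$-connected graph, then there are disjoint paths $P_1,\dots,P_j$ with $P_i$ joining $a_i$ to $b_i$.*

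**Theorem 4** *Let $t$ be sufficiently large and let $1\le j\le t/100$. If the graph $K$ in Theorem 3 is triangle free and $\chi(K)\ge t$, then the paths can be chosen so that their total length is at least $t^2$ and has any prescribed parity.*

**Proof:** Start with induced paths $P_1,\dots,P_j$. Their vertices induce a $2j$-colorable graph. So some set $Y$ disjoint from them has $\chi(K[Y])=\lfloor t/2\rfloor$. By (F2), $K[Y]$ has a cycle $Q$ of length at least $4t^2$.

By Menger's theorem there are $j+1$ disjoint paths from $Q$ to $\bigcup P_i$, and we may take each of them to be induced. Two of them end on the same $P_i$, say $P_1$. Reroute $P_1$ through these two paths and the longer arc of $Q$. It now has length at least $2t^2$.

The current paths are covered by $Y$ and $j+2$ induced paths. So the rest of $K$ has chromatic number at least $t/2-2j-4\ge j+3$. By (F1), it contains an odd cycle $Q'$ of length at least $j+2$.

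Take $j+2$ disjoint paths from $Q'$ to the current $\bigcup P_i$. Either two end on the same $P_i$ with $i\ge2$, or three end on $P_1$. In the second case, two of the three enclose at most half of $P_1$. In either case, reroute through these two paths and an arc of $Q'$. At least half of $P_1$ survives, and the two arcs give opposite parities. ∎

Many simultaneous detours may break a cycle into several cycles. The next theorem avoids this. From now on, put
$$\lambda=2^{27}L,\qquad \mu=4\lambda,\qquad D=16\mu L.$$

Consider a cyclically ordered finite set of *ports*, partitioned into pairs called *links*. Each port $x$ has a label $K(x)$. Let $M$ be a nonempty set of links. For a port $x$ of $M$, let $x^M$ be the next port of $M$ in the cyclic order.

Define a multigraph $\Gamma_M$, with loops allowed, on the labels of the ports of $M$. For each link $xy\in M$, it has an edge joining $K(x^M)$ to $K(y^M)$. The map $x\mapsto x^M$ is a permutation, so the degree of a label is the number of ports of $M$ that carry it.

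**Theorem 5** *Suppose that there are at most $P$ labels, where $1\le P<2^L$, and at least $2\mu LP$ links. Then for some nonempty $M$, the multigraph $\Gamma_M$ is connected and all its degrees are even and at most $\mu$.*

**Proof:** If the two ports of some link have the same label, take that link alone. Otherwise, regard each link $xy$ as an edge joining $K(x)$ to $K(y)$. This gives a loopless multigraph.

*A subgraph of small degree with many spanning trees.* We use Pyber's argument of nested matchings [12]. Take a bipartite subgraph with at least half the edges. It has a nonempty subgraph of minimum degree at least $\mu L$. Let $A_0$ be the larger side of this subgraph.

For $i=1,\dots,\mu L$, let $A_i$ be a minimal nonempty subset of $A_{i-1}$ with $|N(A_i)|\le|A_i|$ in the current graph. Every vertex of $A_i$ still has an edge. So minimality and Hall's theorem give a perfect matching between $A_i$ and $N(A_i)$. Delete its edges and continue.

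Split the indices into $L$ runs of $\mu$ consecutive values. Since $1\le|A_i|<2^L$, in some run the last set is at least half as large as the first. The matchings of this run form a multigraph with maximum degree at most $\mu$. If it has $v$ vertices, it has at least $\mu v/4=\lambda v$ edges.

Within it, take a subgraph with $v'\ge2$ vertices and at least $\lambda(v'-1)$ edges, with $v'$ minimal. Every partition of this subgraph into $r$ parts has at least $\lambda(r-1)$ edges between different parts. By the theorem of Nash-Williams [10] and Tutte [14], this condition gives $\lambda$ edge disjoint spanning trees. Let $\Gamma$ be their union and let $E$ be its set of links. Discard all other links and their ports.

*A random even set.* Choose $M$ uniformly among the subsets of $E$ that have even degree at every vertex of $\Gamma$. For any spanning tree $T$, every subset of $E\setminus T$ extends uniquely to such a set. So $M\setminus T$ is a uniformly random subset of $E\setminus T$.

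Let $\sigma:V(\Gamma)\to\{0,1\}$ be nonconstant, and write $\sigma(x)$ for $\sigma(K(x))$. Call a link $xy$ *crossing* if $\sigma(x)\ne\sigma(y)$. Call it *split in $M$* if it belongs to $M$ and $\sigma(x^M)\ne\sigma(y^M)$. It suffices to find $M$ that has a split link for every such $\sigma$.

Fix $\sigma$, with $w$ crossing links. Each tree contains one, so $w\ge\lambda$. We claim that
$$\Pr[\text{no link is split in }M]\le e^{-\gamma w},\qquad\text{where }\gamma=2^{-26}. \tag{4}$$
Call two links *neighbors* if they contain consecutive ports. Each link has at most four neighbors. Let $B(\xi)$ be the set of links within distance two of a link $\xi$ under this relation. Then $|B(\xi)|\le17$.

For any set of links, the number of split links and the number of crossing links in it have the same parity, because $x\mapsto x^M$ is a permutation. Let $\xi$ be crossing, and compare the sets $E$ and $E\setminus\{\xi\}$. Their numbers of split links have different parities, and only $\xi$ and its neighbors can change status. So in one of these two sets, $\xi$ or a neighbor of $\xi$ is split.

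This link is split in every $M$ that agrees with that set on $B(\xi)$. Indeed, the successors of its ports belong to links of $B(\xi)$, and only ports of $\xi$ are skipped in reaching them. Thus some value of $M\cap B(\xi)$ forces a split link.

At most $161$ links lie within distance four of a given link. So there are at least $w/161$ crossing links $\xi$ whose sets $B(\xi)$ are pairwise disjoint. Each such set meets at most $17\le\lambda/2$ of the trees. Hence one tree avoids at least $w/322$ of these sets. The intersections of $M$ with those sets are uniform and independent. So the probability in (4) is at most $(1-2^{-17})^{w/322}\le e^{-\gamma w}$.

Finally we count cuts using the trees, as in Karger [6]. Some tree contains at most $w/\lambda$ crossing links. The tree and these links determine $\sigma$ up to complementation. So there are at most $\lambda2^{Lw/\lambda}\le\lambda e^{\gamma w/2}$ cuts with $w$ crossing links. The probability that some cut has no split link is at most
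$$\sum_{w\ge\lambda}\lambda e^{-\gamma w/2}=O(Le^{-L})<1.\qquad∎$$

Let $C$ be a longest odd cycle of a triangle free graph $G$. A *$t$-hub* is a $5\mu$-connected subgraph of $G-V(C)$ with chromatic number at least $t$. Following Chvátal and Erdős [1], we look at the vertices of $C$ just after the points where hubs are attached.

**Theorem 6** *Let $|C|<2^L$, $t\ge50\mu$ and $g=\lfloor t^2/\mu\rfloor$. Let $\mathcal K$ be a nonempty family of disjoint $t$-hubs. Suppose that there are $m\ge D|\mathcal K|$ disjoint paths from $C$ to $\bigcup\mathcal K$. Then some set of at least $mg/2$ vertices of $C$ induces a subgraph of $G$ whose components have at most $g$ vertices.*

**Proof:** We may assume that the paths meet $C$ and the hubs only at their ends. Orient $C$, and call the ends on $C$ ports. For a port $x$, let $Q_x$ be its path and let $K(x)$ be the hub that this path reaches. Let $S_x$ be the segment of $C$ that starts just after $x$ and stops at its $g$-th vertex or at the next port, whichever comes first. These segments are disjoint.

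Call distinct ports $x,y$ *related* if an edge of $G$ joins $S_x$ to $S_y$. Take a maximal family of disjoint related pairs, and call its members links.

Suppose that there are at least $m/8$ links. Since $m/8\ge2\mu L|\mathcal K|$ and $|\mathcal K|\le|C|$, Theorem 5 gives a set $M$ of links. For each $xy\in M$, fix an edge $x'y'$ with $x'\in S_x$ and $y'\in S_y$. Let $C_x$ be the segment of $C$ from $x'$ to $x^M$. The segments $C_x$ are disjoint, and they omit fewer than $g$ vertices of $C$ for each port of $M$.

For $xy\in M$, the concatenation of
$$Q_{x^M},\quad C_x,\quad x'y',\quad C_y,\quad Q_{y^M}$$
is a path from $K(x^M)$ to $K(y^M)$. These paths are disjoint, meet the hubs only at their ends, and correspond to the edges of $\Gamma_M$.

An Euler tour of $\Gamma_M$ pairs up the ends in each hub, with at most $\mu/2$ pairs per hub. Join the pairs inside each hub by Theorem 4. The result is a single cycle, and we choose the parity in one hub to make it odd. If $\Gamma_M$ has $v$ vertices, the length of this cycle is greater than $|C|-v\mu g+vt^2\ge|C|$. This is a contradiction.

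So fewer than $m/4$ ports lie in links. Hence there are at least $m/2$ ports $x$ such that neither $x$ nor the next port $y$ lies in a link. By maximality, $x$ and $y$ are not related. Therefore $y\notin S_x$, and $|S_x|=g$. Again by maximality, no edge joins two of these segments $S_x$. Their union is the required set. ∎

## 5 An Additive Bound on $\chi$

We find hubs using the following result.

**Theorem 7 (Nguyen [11])** *Let $\kappa\ge1$. Every graph $G$ with $\chi(G)\ge4\kappa$ has a $\kappa$-connected subgraph with chromatic number at least $\chi(G)-2\kappa$.*

In particular, for $t\ge10\mu$, a subgraph of $G-V(C)$ with no $t$-hub has chromatic number less than $2t$.

**Theorem 8** *If $G$ is triangle free and has no odd cycle longer than $\ell\ge3$, then*
$$\chi(G)\le f(\ell)+O(\log^{12}\ell).$$

**Proof:** By (F1) we may assume that $\ell$ is large. Put
$$L=\lceil2\log\ell\rceil,\qquad q=f(\ell),\qquad s=D(L+1)=O(L^3).$$
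Let $t_0$ be the least power of two that is at least $\beta L^{12}$, where $\beta$ is a large absolute constant. Let $t_1$ be the greatest power of two that is at most $q/(32s)$. By (F3), $t_1^2=\Omega(\ell/L^7)$, so $t_0\le t_1$. In this proof the *scales* are the powers of two from $t_0$ to $t_1$. There are at most $L$ of them.

We may assume that $\chi(G)>q+2L^8$. By Theorem 7, at a loss of at most $2L^8$ colors, we may then replace $G$ by an $L^8$-connected subgraph with $\chi>q$. It suffices to color this graph with $q+3t_0$ colors. Let $C$ be a longest odd cycle in it. By (F1), $q\le|C|\le\ell$.

We first show that
$$\chi(G-V(C))<t_1. \tag{5}$$
Otherwise there is a $(t_1/2)$-hub, and there are $L^8$ disjoint paths from it to $C$. Two of their ends bound an arc of $C$ of length at most $\ell/L^8<t_1^2/4$. By Theorem 4 with $j=1$, this arc can be replaced by a longer path of the same parity. This contradicts the choice of $C$.

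*Choosing the vertices to keep.* Consider a family of disjoint trees $T_x\subseteq G$, one for each $x\in V(C)$, with $T_x$ containing $x$. Consider also, for each scale $t$, a family $\mathcal K_t$ of disjoint $t$-hubs. Hubs of different scales may overlap. Let $A$ be the set of vertices of the trees, and put
$$X_t=\{x\in V(C):T_x\text{ meets a member of }\mathcal K_t\}.$$
We require, for all $t$ and $x$, that
$$|X_t|\ge D|\mathcal K_t|\qquad\text{and}\qquad |T_x|\le1+|\{t:x\in X_t\}|. \tag{6}$$
One vertex trees and empty families satisfy (6). Among all choices satisfying (6), take one with $|A|$ maximum.

Let $W_t$ be the set of vertices outside $A$ that have neighbors in at least $D$ trees $T_x$ with $x\notin X_t$. We claim that
$$\chi(G[W_t])<2t. \tag{7}$$
Suppose first that some $v\in W_t$ lies in a member of $\mathcal K_t$. Attach $v$ to a tree $T_x$ with $x\notin X_t$. This puts $x$ in $X_t$, so it preserves (6), and it enlarges $A$. Hence $W_t$ is disjoint from the members of $\mathcal K_t$.

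Suppose next that $G[W_t]$ contains a $t$-hub. Add it to $\mathcal K_t$, and greedily attach $D$ of its vertices to $D$ distinct trees $T_x$ with $x\notin X_t$. Again (6) is preserved and $A$ grows. So $G[W_t]$ has no $t$-hub, and (7) follows.

Let $U_t$ consist of the vertices $v\notin A$ for which $t$ is the largest scale with $v\notin W_t$. Let $U$ be the set of all other vertices outside $A$. Then $U\subseteq W_{t_0}$, and $U_t\subseteq W_{2t}$ for $t<t_1$. By (5) and (7),
$$\chi(G[U])\le2t_0\qquad\text{and}\qquad\chi(G[U_t])\le4t\ \text{ for every scale }t. \tag{8}$$

*Making room for the gadget.* Give each vertex $y\in T_x$ the demand $d(y)=8s\max\{t:x\in X_t\}$, or $0$ if $x$ lies in no $X_t$. All demands are at most $8st_1\le q/4$. Put $m=\max_t t|X_t|$. By (6), each tree has at most $L+1$ vertices, and
$$|A|\le\ell+Lm,\qquad \sum_{y\in A}d(y)\le8s(L+1)\sum_tt|X_t|=O(L^5m). \tag{9}$$

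We claim that some $Z\subseteq V(C)$ satisfies
$$\chi(G[Z])\le t_0\qquad\text{and}\qquad|Z|\ge\frac{t_0m}{16\mu}. \tag{10}$$
If $m=0$, take $Z=\emptyset$. Otherwise choose $t$ with $t|X_t|=m$. The trees contain $|X_t|\ge D|\mathcal K_t|$ disjoint paths from $C$ to $\bigcup\mathcal K_t$. Theorem 6 gives a set of at least $|X_t|g/2$ vertices of $C$ whose components have at most $g$ vertices, where $\sqrt g\ge t/(2\sqrt\mu)$.

Since $g$ is large, (1) lets us color this set with $\lfloor\sqrt g\rfloor$ colors. Let $Z$ be the union of the $r=\lfloor t_0/(2\sqrt\mu)\rfloor$ largest color classes. Then
$$|Z|\ge\frac{r|X_t|\sqrt g}{2}\ge\frac{rm}{4\sqrt\mu}\ge\frac{t_0m}{16\mu},$$
which proves (10).

We have $|A|\le(L+1)\ell\le2^{L-1}$. So Theorem 2 applies to $G[A\setminus Z]$ with the demands $d$. By (9) and (10), it gives a triangle free graph of order at most
$$\ell+O(L^{11}m)-\frac{\beta L^{12}m}{16\mu}.$$
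The implied constant does not depend on $\beta$, and $\mu=O(L)$. So for large $\beta$ this order is at most $\ell$. By the definition of $f$, the graph is $q$-colorable. Hence $G[A\setminus Z]$ has a coloring $\varphi$ with colors in $[q]$ and $\varphi(y)>d(y)$ for all $y$.

*Extending the coloring.* We color $U_t$ from the palette $\{4st+1,\dots,8st\}$. These palettes are disjoint subsets of $[q]$. By (8), we can split $U_t$ into $4t$ independent sets. Give each of them its own $s$ colors from the palette.

Let $v\in U_t$. Its colored neighbors in trees $T_x$ with $x\in X_t$ have colors greater than $8st$. Since $v\notin W_t$, it has fewer than $D(L+1)=s$ neighbors in the other trees. So one of its $s$ colors is available.

This colors everything except $Z\cup U$ with $q$ colors. By (8) and (10), $3t_0$ new colors suffice for $Z\cup U$. ∎

## 6 Long Odd Cycles for Almost All $k$

For $k\ge3$, let $\ell_k$ be the least odd circumference of a triangle free graph with $\chi\ge k$. By (F3), $\ell_k\le n_k=O(k^2\log k)$. Put $n_j=1$ for $j\le1$.

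**Corollary 1** *There is an absolute constant $c$ such that, for every $k\ge3$,*
$$n_{k-\lceil c\log^{12}k\rceil}\le\ell_k\le n_k.$$

**Proof:** Since $\log\ell_k=O(\log k)$, Theorem 8 gives $f(\ell_k)\ge k-c\log^{12}k$. So some triangle free graph on at most $\ell_k$ vertices has at least this chromatic number. ∎

Together with (1), this gives $\ell_k\ge(\frac12-o(1))k^2\ln k$. Any improvement of the constant for $n_k$ carries over to $\ell_k$.

**Corollary 2** *Let $N\ge3$ and $0<\varepsilon<1$. All but $O(\varepsilon^{-1}\log^{13}N)$ of the integers $3\le k\le N$ satisfy $\ell_k\ge(1-\varepsilon)n_k$. Moreover, the integers $k$ with $\ell_k\ge n_k-k\log^{14}k$ have density one.*

**Proof:** Let $r=\lceil c\log^{12}N\rceil$. The sequence $n_k$ is nondecreasing, so $\ell_k\ge n_{k-r}$ for $3\le k\le N$. Telescoping gives
$$\sum_{k=3}^N\ln\frac{n_k}{\ell_k}\le r\ln n_N=O(\log^{13}N).$$
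Every term is nonnegative, and each $k$ with $\ell_k<(1-\varepsilon)n_k$ contributes at least $\varepsilon$. This proves the first statement.

In the same way,
$$\sum_{k=3}^N(n_k-\ell_k)\le rn_N=O(N^2\log^{13}N).$$
So only $O(N/\log N)$ integers $k\in(N/2,N]$ have $n_k-\ell_k>k\log^{14}k$. This proves the second statement. ∎

Taking $\varepsilon=1/\log N$, we see that only $O(\log^{14}N)$ integers $k\le N$ fail to satisfy $\ell_k\ge(1-1/\log k)n_k$. Conjecture 1 therefore holds as $k$ tends to infinity outside this set.

## 7 Conclusion

The largest chromatic number of a triangle free graph with odd circumference at most $\ell$ lies between $f(\ell)$ and $f(\ell)+O(\log^{12}\ell)$. We have not tried to optimize the exponent.

For odd $\ell$, the exact analogue of the Erdős–Hajnal bound would be $\chi\le f(\ell+1)$. We have not been able to prove or disprove this. Our argument spends extra colors on the parts outside the cycle that have polylogarithmic chromatic number, because there the gadget costs more vertices than the cycle supplies.

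We also do not prove Conjecture 1 for every $k$. By Corollary 1, it can fail only if $n_k$ grows by a fixed factor within $O(\log^{12}k)$ steps infinitely often. Can such jumps be ruled out?
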